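\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ol}{\overline}
\newcommand{\db}{\overline\partial_b}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title[Toeplitz operators on weakly pseudoconvex CR manifolds]
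{Semi-classical spectral asymptotics of Toeplitz operators on weakly pseudoconvex CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_P$ be a first order elliptic Toeplitz operator on a compact embeddable pseudoconvex CR manifold $X$, whose Levi form may degenerate in any way. Near every strictly pseudoconvex point we show that the kernel of $f(T_P)$ is obtained by inserting $f(t)$ in a single oscillatory integral for the Szeg\H{o} kernel. The error estimate covers sharp cut-offs and all spectral windows whose width tends to infinity. For $\chi(k^{-1}T_P)$ the error is $O(k^{-\delta})$ with all derivatives, for some $\delta>0$. It is $O(k^{-\infty})$ for every $P$ if and only if the Szeg\H{o} projection preserves $\cC^\infty(X)$, and this can fail. We also prove the Weyl law on every such $X$, and an expansion at peak points without pseudoconvexity.
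\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Boutet de Monvel and Sj\"ostrand \cite{BS} described the Szeg\H{o} kernel of a strictly pseudoconvex boundary by an oscillatory integral with complex phase. Herrmann, Hsiao, Marinescu and Shen \cite{HHMS} found a semi-classical counterpart, in which the Szeg\H{o} projection is cut down by a function of a Toeplitz operator. Their theorem requires a Levi form that is positive everywhere, and a smooth cut-off whose width is comparable to the energy. In this paper we remove both restrictions.

Let $(X,T^{1,0}X)$ be a compact connected orientable CR manifold of hypersurface type and dimension $2n+1$, $n\ge1$, with a CR embedding $F:X\to\C^N$. Let $\xi$ be a nowhere vanishing real $1$-form annihilating $T^{1,0}X$, with Levi form $\mathcal L(U,V)=\frac1{2i}d\xi(U,\ol V)$. We call $X$ \emph{pseudoconvex} if $\mathcal L\ge0$, and we write $X_+$ for the open set where $\mathcal L>0$. For pseudoconvex $X$ this set is not empty, but its complement may have interior points. We fix a volume form $dV$ and put $dV_\xi=\frac{2^{-n}}{n!}\xi\wedge(d\xi)^n$. The Szeg\H{o} projection $\Pi$ is the orthogonal projection of $L^2(X,dV)$ onto the space $H^0_b(X)$ of square integrable CR functions. We say that $\Pi$ is \emph{globally regular} if it preserves $\cC^\infty(X)$.

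Let $X$ be pseudoconvex and let $P\in L^1_{\rm cl}(X)$ satisfy
\begin{equation}\label{eq:P}
P=P^*,\qquad \sigma(x):=\sigma_P(\xi_x)>0\quad\text{on }X.
\end{equation}
We define the Toeplitz operator $T_P=\Pi P\Pi$ on $H^0_b(X)$ by the quadratic form $(Pu|u)$ with domain $\cV=H^0_b(X)\cap H^{1/2}(X)$. It is self-adjoint and has an orthonormal basis of eigenfunctions $u_j$, with eigenvalues $\lambda_j\to+\infty$ (Theorem \ref{thm:TP}). We study the kernels
\[
f(T_P)(x,y)=\sum_jf(\lambda_j)u_j(x)\ol{u_j(y)},
\]
in particular for $f=\chi_k:=\chi(k^{-1}\cdot)$.

When $X_+=X$, embeddability is equivalent to the closed range hypothesis of \cite{HHMS}. The main result of that paper states that, for $\chi\in\cC^\infty_c(\R_+)$ and locally near the diagonal,
\begin{equation}\label{eq:HHMS}
\chi_k(T_P)(x,y)=\int_0^{+\infty}e^{ikt\varphi(x,y)}A(x,y,t,k)\,dt+O(k^{-\infty}).
\end{equation}
Here $\Im\varphi\ge0$, $d_x\varphi\ne0$, and $A$ is a semi-classical symbol of order $n+1$ with compact $t$-support in $\R_+$. Our main result is the following, where $\jp t=(1+t^2)^{1/2}$.

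\begin{theorem}\label{thm:main}
Let $X$ be pseudoconvex. There is $\delta>0$, depending only on $X$ and $dV$, with the following property. Let $P$ satisfy \eqref{eq:P} and let $p\in X_+$. Then there are a neighborhood $D$ of $p$, functions $\Phi,R\in\cC^\infty(D\times D)$, and a classical symbol $a(x,y,t)\sim\sum_{j\ge0}a_j(x,y)t^{n-j}$ vanishing for $t\le1$, such that
\begin{equation}\label{eq:data}
\begin{split}
&\Im\Phi\ge0,\qquad \Phi(x,y)=0\iff x=y,\\
&d_x\Phi(x,x)=-d_y\Phi(x,x)=\sigma(x)^{-1}\xi_x,\\
&a_0(x,x)=\frac1{2\pi^{n+1}}\frac{dV_\xi}{dV}(x)\,\sigma(x)^{-n-1},\\
&\Pi(x,y)=\int_0^{+\infty}e^{it\Phi(x,y)}a(x,y,t)\,dt+R(x,y),
\end{split}
\end{equation}
and such that for all $\ell\in\N_0$, $M\in\N$ and $f\in\cC_c^\infty(\R)$,
\begin{multline}\label{eq:main}
\Big\|f(T_P)(x,y)-\int_0^{+\infty}e^{it\Phi(x,y)}a(x,y,t)f(t)\,dt-f(0)R(x,y)\Big\|_{\cC^\ell(D\times D)}\\
\le C_{\ell,M}\int_\R\Big(\jp t^{-\delta}|f'(t)|+\jp t^{n+\ell}|f^{(M)}(t)|\Big)dt.
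\end{multline}
The constant does not depend on $f$. The same bound holds for the kernel of $\tau_1(f(T_P)-f(0)\Pi)\tau_2$ if $\tau_1,\tau_2\in\cC^\infty_c(X_+)$ have disjoint supports.

If $\Pi$ is globally regular, then these statements hold for every $\delta>0$.
\end{theorem}

\begin{corollary}\label{cor:main}
In the situation of Theorem \ref{thm:main} we have in $\cC^\ell(D\times D)$, as $k\to+\infty$:
\begin{enumerate}
\item[(i)] For $\chi\in\cC_c^\infty(\R_+)$,
\[
\chi_k(T_P)=\int_0^{+\infty}e^{ikt\Phi}A\,dt+O(k^{-\delta}),
\]
where $A=k\chi(t)a(x,y,kt)\sim\sum_ja_j(x,y)\chi(t)t^{n-j}k^{n+1-j}$. For arbitrary $\chi\in\cC_c^\infty(\R)$ and $\delta<1$, the displayed formula holds with $\chi(0)R$ added on the right.
\item[(ii)] For $\chi\in\cC_c^\infty((-1,1))$ and every $M$, uniformly in $1\le w\le k$,
\[
\chi\Big(\frac{T_P-k}w\Big)=\int_0^{+\infty}e^{it\Phi}a\,\chi\Big(\frac{t-k}w\Big)dt+O(k^{-\delta}+k^{n+\ell}w^{-M}).
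\]
\item[(iii)] $\displaystyle\mathbf 1_{(-\infty,k]}(T_P)=\int_0^ke^{it\Phi}a\,dt+O(k^{n+\ell})$.
\end{enumerate}
\end{corollary}

If $X_+=X$, then $\Pi$ is globally regular and (i) gives \eqref{eq:HHMS} with the phase $\Phi$. For $\chi\ge0$, $\chi\not\equiv0$, the main term in (ii) has size $k^nw$ on the diagonal, so (ii) is an asymptotic formula as soon as $w\to+\infty$. This range and the remainder in (iii) are optimal (Example \ref{ex:sphere}).

Let us compare with earlier work. The expansion \eqref{eq:HHMS} was extended to strictly pseudoconvex domains by Hsiao--Marinescu \cite{HM23} and to forms on Levi non-degenerate manifolds by Shen \cite{Sh}. For $X_+=X$, Chang--Herrmann--Hsiao \cite{CHH} expanded the coefficients of $A$ in the derivatives of $\chi$. They obtained a symbol free of these derivatives when $iP$ is a Reeb field preserving the CR structure; by (i), no such symmetry is needed. Paoletti \cite{Pa} proved the diagonal case of (iii) on positive circle bundles, and Chang--Rabinowitz \cite{CR} obtained scaling asymptotics for smoothed spectral projections on Grauert tube boundaries. All these results assume that the Levi form is nowhere degenerate. In our generality, Hsiao--Marinescu \cite{HM17} showed that $\Pi$ itself is a Fourier integral operator on $X_+$.

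In view of the last result one might expect \eqref{eq:HHMS} to hold unchanged on $X_+$. This is false, and we can identify the obstruction exactly.

\begin{theorem}\label{thm:iff}
Let $X$ be pseudoconvex and let $p\in X_+$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Pi$ is globally regular.
\item[(b)] For every $P$ satisfying \eqref{eq:P} and every $\chi\in\cC_c^\infty(\R_+)$, the kernel of $\chi_k(T_P)$ has a representation \eqref{eq:HHMS} near $(p,p)$.
\end{enumerate}
There are a smooth bounded pseudoconvex domain in $\C^3$ and a volume form on its boundary $X$ for which {\rm(b)} fails at every point of $X_+$.
\end{theorem}

Condition (a) holds, for instance, on the boundary of any smooth bounded convex domain with the Euclidean volume form \cite{BoSt}. The counterexample rests on Christ's theorem on worm domains \cite{Ch}. We do not determine the best $\delta$ when (a) fails.

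Next we extend the leading term of the Weyl law of Boutet de Monvel--Guillemin \cite[Theorem 13.1]{BG}, and the Szeg\H{o} type limit theorem of \cite{HHMS}, to all pseudoconvex $X$.

\begin{theorem}\label{thm:weyl}
Let $X$ be pseudoconvex and let $P$ satisfy \eqref{eq:P}. As $k\to+\infty$,
\[
k^{-n-1}\sum_{\lambda_j\le k}|u_j|^2\longrightarrow\frac{\sigma^{-n-1}}{2\pi^{n+1}(n+1)}\frac{dV_\xi}{dV}\qquad\text{in }L^1(X).
\]
In particular, with $\mathcal C_P=\frac1{2\pi^{n+1}}\int_X\sigma^{-n-1}dV_\xi>0$,
\[
\#\{j:\lambda_j\le k\}=\frac{\mathcal C_P}{n+1}k^{n+1}+o(k^{n+1}),
\]
and $k^{-n-1}\operatorname{Tr}\chi_k(T_P)\to\mathcal C_P\int_0^{+\infty}\chi(t)t^ndt$ for every continuous $\chi$ with compact support.
\end{theorem}

Finally we drop pseudoconvexity, and we make no closed range assumption. We replace $H^0_b(X)$ by the $L^2$ closure of $\cV$ in the definitions of $\Pi$ and $T_P$, and we assume that $P=P^*$ satisfies
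\begin{equation}\label{eq:coercive}
(Pu|u)\ge c\|u\|_{H^{1/2}}^2-C\|u\|^2,\qquad u\in\cV,
\end{equation}
with $c>0$. This holds on any $X$ if $\sigma_P(\xi)$ and $\sigma_P(-\xi)$ are both positive. We call $p$ a \emph{non-degenerate peak point} if there is a smooth CR function $h$ on $X$ with $h(p)=0$ and $\Re h\ge c\operatorname{dist}(\cdot,p)^2$ for some $c>0$. Every $X$ has such points: take a maximum point $p$ of $|F|$ and $h=|F(p)|^2-F\cdot\ol{F(p)}$.

\begin{theorem}\label{thm:peak}
Let $p$ be a non-degenerate peak point. Then $\mathcal L_p$ is definite; choose the sign of $\xi$ so that it is positive. If \eqref{eq:coercive} holds and $\sigma(p)>0$, there are $D,\Phi,a,R$ as in \eqref{eq:data} such that for every $\chi\in\cC_c^\infty(\R)$,
\[
\chi_k(T_P)=\int_0^{+\infty}e^{it\Phi}a\,\chi_k(t)\,dt+\chi(0)R+o(1)\qquad\text{in }\cC^\infty(D\times D).
\]
\end{theorem}

Strict pseudoconvexity at $p$ alone does not suffice here, see Example \ref{ex:hull}.

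\section{Preliminaries}
\subsection{Notations}
We put $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $\R_+=(0,+\infty)$. The norms of $L^2(X)$ and $H^s(X)$ are $\|\cdot\|$ and $\|\cdot\|_s$. Operators are identified with their kernels with respect to $dV$, and $\equiv$ means equality modulo a kernel that is smooth in all variables. The Fourier transform is $\widehat f(s)=\int e^{-ist}f(t)dt$.

We give $T^{1,0}X$ the metric induced by $F$ and fix a real vector field $\cT$ with $\xi(\cT)=1$. On $(0,q)$-forms we put $\Lambda=(1+\nabla^*\nabla)^{1/2}$, for some connection and Riemannian metric. The $\db$-complex is microlocally elliptic outside $\Sigma_+\cup\Sigma_-$, where $\Sigma_\pm=\{\pm t\xi_x:x\in X,\ t>0\}$.

\subsection{Known results on the Szeg\H{o} projection}
The following is due to Baracco \cite{Ba}; see Nicoara \cite{Ni} for $n\ge2$.

\begin{theorem}\label{thm:closed}
If $X$ is as in the introduction and pseudoconvex, then $\db:L^2(X)\to L^2_{(0,1)}(X)$ has closed range.
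\end{theorem}

We need the microlocal theory only on strongly convex hypersurfaces, that is, convex hypersurfaces with positive principal curvatures.

\begin{theorem}\label{thm:known}
Let $X$ bound a strongly convex domain in $\C^{n+1}$ and let $P$ satisfy \eqref{eq:P}.
\begin{enumerate}
\item[(i)] $\Pi$ is bounded on all Sobolev spaces and smooth off the diagonal. Locally $\Pi\equiv\int_0^{+\infty}e^{it\varphi}\mathfrak s\,dt$, with $\mathfrak s\in S^n_{\rm cl}$, $\varphi(x,x)=0$, $\Im\varphi\ge c|x-y|^2$ and $d_x\varphi(x,x)=-d_y\varphi(x,x)=\xi_x$. In any representation of $\Pi$ with a symbol $a\in S^n_{\rm cl}$ and a phase satisfying the first two lines of \eqref{eq:data}, the third line holds.
\item[(ii)] $1-\Pi=\db^*B$, where $B$ is continuous on smooth functions and on distributions, and is smooth off the diagonal.
\item[(iii)] There is a self-adjoint elliptic $Q\in L^1_{\rm cl}(X)$ with $Q\Pi=\Pi Q=\Pi P\Pi$ and $\sigma_Q=\sigma_P$ on $\Sigma_+$.
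\end{enumerate}
\end{theorem}

For (i) see \cite{BS} and \cite[\S2.2]{HHMS}. In (ii), $B$ is $\db$ composed with the partial inverse of the Kohn Laplacian, which is pseudodifferential of type $(\frac12,\frac12)$ \cite[Part I]{Hs}. For (iii) see \cite[\S12]{BG}.

\subsection{Strategy for the proof of Theorem \ref{thm:main}}
The resolvent construction of \cite{HHMS} uses the structure of $\Pi$ on all of $X$. We follow instead H\"ormander's method for the spectral function \cite{Ho68} and study
\[
U(s)=e^{isT_P}\Pi
\]
for small $s$. On a strongly convex hypersurface we put $U(s)$ in a normal form whose symbol does not depend on $s$. We then identify a neighborhood of $p\in X$ with a piece of such a hypersurface and transplant its waves to global CR functions on $X$. The resulting errors have the form $\Pi g$ with $g$ very regular. Thus the regularity in $s$ of the error in $U(s)$ depends only on which powers of $T_P$ can be applied to $\Pi\,\cC^\infty(X)$. A Tauberian argument gives \eqref{eq:main}.

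\section{Properties of Toeplitz operators on pseudoconvex CR manifolds}
In this section $X$ is pseudoconvex.

\subsection{Weighted projections}
We use Kohn's weights \cite{Ko} in the microlocal form of \cite{Ni}. We give the proofs, since we need all $n\ge1$ and also projections that are orthogonal in $H^{1/2}$. Put
\[
\gamma=|F|^2,\qquad d_\nu=e^{-\nu\gamma}\db e^{\nu\gamma}=\db+\nu\,\db\gamma\wedge,\qquad\nu\in\R.
\]
Let $\Psi_\pm$ and $\Psi'_\pm$ be operators of order zero with scalar principal symbols, whose microsupports lie in $\{\pm\langle\eta,\cT\rangle>0\}$. We take $\Psi_\pm=1$ microlocally near $\Sigma_\pm$, and $\Psi_\pm'=1$ near the microsupport of $\Psi_\pm$.

\begin{lemma}\label{lem:basic}
There is $C$ such that for all large $\nu$, all $(0,1)$-forms $\alpha\in H^1$ and all functions $u\in H^1$,
\begin{align*}
\nu\|\alpha\|^2&\le C\big(\|d_\nu\alpha\|^2+\|d_\nu^*\alpha\|^2\big)+C_\nu\big(\|(1-\Psi'_+)\alpha\|_1^2+\|\alpha\|_{-1}^2\big),\\
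\nu\|u\|^2&\le C\|d_{-\nu}u\|^2+C_\nu\big(\|(1-\Psi'_-)u\|_1^2+\|u\|_{-1}^2\big).
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $\alpha$ and $u$ are smooth. Let $L_j$ be a local orthonormal frame of $T^{1,0}X$, so that $L_jF\cdot\ol{L_lF}=\delta_{jl}$. Write
\[
[L_j,\ol L_l]=-2ic_{jl}\cT+\sum_m(p_{jl}^mL_m+q_{jl}^m\ol L_m),
\]
where $(c_{jl})\ge0$ is the Levi matrix. Put $Z_j=\ol L_j+\nu\ol L_j\gamma$ and $W_j=-L_j+\nu L_j\gamma$. Then $Z_j^*-W_j$ is a function independent of $\nu$. Since $F$ is CR,
\[
\ol L_lL_j\gamma=\delta_{jl}-([L_j,\ol L_l]F)\cdot\ol F,\qquad
L_j\ol L_l\gamma=\delta_{jl}+F\cdot[L_j,\ol L_l]\ol F.
\]
With the real function $\kappa=i(\cT F\cdot\ol F-F\cdot\cT\ol F)$, this gives
\[
[Z_l,W_j]=2\nu\delta_{jl}+2c_{jl}(-i\cT+\nu\kappa)+\sum_m(q_{jl}^mZ_m-p_{jl}^mW_m).
\]
For $u,v$ supported in the patch, integration by parts therefore yields, uniformly in $\nu\in\R$,
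\begin{multline}\label{eq:comm}
(W_ju|W_lv)=(Z_lu|Z_jv)+2\nu\delta_{jl}(u|v)+2(c_{jl}(-i\cT+\nu\kappa)u|v)\\
+O\big(\|Zu\|\|v\|+\|u\|\|Zv\|+\|u\|\|v\|\big).
\end{multline}
Up to terms of order zero independent of $\nu$, the components of $d_\nu\alpha$ are $Z_j\alpha_l-Z_l\alpha_j$, $j<l$, and $d_\nu^*\alpha=\sum W_j\alpha_j$. When we add the squared norms of these expressions and use \eqref{eq:comm}, the terms $(Z_l\alpha_j|Z_j\alpha_l)$ cancel. The remaining sum $\sum\|Z_j\alpha_l\|^2$ absorbs the errors involving $Z$. Thus
\begin{equation}\label{eq:plus}
\nu\|\alpha\|^2+\Re\sum_{j,l}(c_{jl}(-i\cT+\nu\kappa)\alpha_j|\alpha_l)\le C\big(\|d_\nu\alpha\|^2+\|d_\nu^*\alpha\|^2+\|\alpha\|^2\big).
\end{equation}
Likewise \eqref{eq:comm} for $-\nu$, together with $\sum\|W_ju\|^2\ge0$, gives
\begin{equation}\label{eq:minus}
\nu\|u\|^2+\Re\sum_j(c_{jj}(i\cT+\nu\kappa)u|u)\le C\big(\|d_{-\nu}u\|^2+\|u\|^2\big).
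\end{equation}

Take a partition of unity $\sum\zeta^2=1$, and apply these inequalities to $\zeta\Psi_+'\alpha$ and $\zeta\Psi_-'u$. Near the microsupport of $\Psi'_\pm$, the symbol of $\mp i\cT$ agrees at infinity with a positive elliptic symbol $e$ of order one. Cut off $\nu\kappa$ to $|\eta|\ge C_1\nu$, with $C_1$ large, and add it to $e$. The result is non-negative and bounded in $S^1_{1,0}$ uniformly in $\nu$, and these changes produce only smoothing errors. By the sharp G\aa rding inequality for systems, the Levi terms in \eqref{eq:plus} and \eqref{eq:minus} are bounded below by $-C\|\alpha\|^2-C_\nu\|\alpha\|^2_{-1}$ and $-C\|u\|^2-C_\nu\|u\|_{-1}^2$. We sum over $\zeta$, noting that $[d_\nu,\zeta]$ does not depend on $\nu$. Removing $\Psi'_\pm$ costs $C_\nu\|(1-\Psi'_\pm)\,\cdot\|_1^2$, and the lemma follows for large $\nu$.
\end{proof}

\begin{lemma}\label{lem:kohn}
{\rm(i)} If $w\in L^2(X)$ and $\db w\in H^s$, $s\ge0$, then $w\in H^s$ microlocally outside $\Sigma_+$.

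{\rm(ii)} Let $\mu\in\{0,\frac12\}$ and $m\in\N$. Let $G_\mu$ be the projection of $H^\mu$ onto $H^\mu\cap H^0_b(X)$ which is orthogonal for the norm $\|\Lambda^\mu e^{-\nu\gamma}\cdot\|$. If $\nu$ is large, then for $0\le s\le m$ the operator $G_\mu$ is bounded on $H^{s+\mu}$, and
\begin{equation}\label{eq:solve}
\|(1-G_0)w\|_s\le C\|\db w\|_s,\qquad w\in L^2(X).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda_\eps=\Lambda^s(1+\eps\Lambda)^{-s-1}$ for $0<\eps\le1$, and $d=\Lambda^\mu d_\nu\Lambda^{-\mu}$. By the symbolic calculus, each of
\[
d-d_\nu,\qquad[d,\Lambda_\eps]\Lambda_\eps^{-1},\qquad[d^*,\Lambda_\eps]\Lambda_\eps^{-1}
\]
has the form $B_0+\nu B_{-1}$, where $B_j$ is bounded in $L^j_{1,0}$ uniformly in $\nu$, $\eps$ and $s\in[0,m]$. We write $x\lesssim y$ if $x\le Cy+C'$, with $C$ independent of $\nu,\eps,s$ and $C'$ independent of $\eps$.

For a function or form $w\in L^2$ put $w_\eps=\Lambda_\eps\Psi_\pm w\in H^1$. This family is bounded in $H^{-s}$, so $C_\nu\|w_\eps\|_{-1}\lesssim\|w_\eps\|$ by interpolation. Also $(1-\Psi_\pm')w_\eps$ is bounded in $H^1$. The commutators of $d$ and $d^*$ with $\Psi_\pm$ are smoothing near $\Sigma_+\cup\Sigma_-$. Hence, if $w\in H^s$ microlocally outside this set,
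\begin{equation}\label{eq:reg}
\|d(w_\eps)-(dw)_\eps\|+\|d^*(w_\eps)-(d^*w)_\eps\|\lesssim\|w_\eps\|.
\end{equation}

(i) By ellipticity only $\Sigma_-$ has to be considered. Let $y=e^{\nu\gamma}w$, so that $d_{-\nu}y\in H^s$. Use $\Psi_-$, Lemma \ref{lem:basic}, and \eqref{eq:reg} for $d_{-\nu}$. We get $\sqrt\nu\|y_\eps\|\lesssim\|y_\eps\|$. For large $\nu$ the family $y_\eps$ is thus bounded in $L^2$, and $\Psi_-y\in H^s$.

(ii) Assume for the moment that $d$ has closed range in $L^2$ on functions. Let $w\in L^2$ and let $v$ be its component orthogonal to $\Ker d$. We claim that
\begin{equation}\label{eq:claim}
dw=du+g\ \text{ with }u,g\in H^s\quad\Longrightarrow\quad v\in H^s.
\end{equation}
By the closed range property, $v=d^*\alpha$ with $\alpha\in L^2$ in the range of $d$. In particular $d\alpha=0$. The function $y=v-u$ satisfies $dy=g$. By (i), applied to $e^{\nu\gamma}\Lambda^{-\mu}y$, both $y$ and $v$ are in $H^s$ outside $\Sigma_+$. By ellipticity $\alpha\in H^{s}$ outside $\Sigma_+\cup\Sigma_-$. Now use $\Psi_+$. Lemma \ref{lem:basic} and \eqref{eq:reg} give
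\[
\sqrt\nu\|\alpha_\eps\|\lesssim\|y_\eps\|+\|\alpha_\eps\|,\qquad
\|y_\eps-d^*(\alpha_\eps)\|\lesssim\|\alpha_\eps\|,\qquad
\|d(y_\eps)\|\lesssim\|y_\eps\|.
\]
Since $\|y_\eps\|^2=(d(y_\eps)|\alpha_\eps)+(y_\eps|y_\eps-d^*(\alpha_\eps))$, the last two inequalities imply $\|y_\eps\|\lesssim\|\alpha_\eps\|$. For large $\nu$ the first one then shows that $\alpha_\eps$ and $y_\eps$ are bounded. This proves \eqref{eq:claim}.

For $\mu=0$ the range of $d$ is closed by Theorem \ref{thm:closed}. Taking $(u,g)=(w,0)$ and $(u,g)=(0,dw)$, and using the closed graph theorem, we obtain the boundedness of $G_0$ and \eqref{eq:solve}. The case $s=\frac12$ of \eqref{eq:solve} shows that $\db$ has closed range in $H^{1/2}$. So $d$ has closed range for $\mu=\frac12$ too, and the same argument gives the boundedness of $G_{1/2}$.
\end{proof}

\subsection{The Toeplitz operator $T_P$ and its powers}
We write $\cD^r=\Dom\jp{T_P}^r$, with the graph norm.

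\begin{theorem}\label{thm:TP}
Let $P$ satisfy \eqref{eq:P}. Then $\cV$ is dense in $H^0_b(X)$ and \eqref{eq:coercive} holds. Thus $T_P$ is self-adjoint, is bounded below, has compact resolvent, and $T_Pu=\Pi Pu$ for $u\in H^1\cap H^0_b(X)$. Moreover,
\begin{equation}\label{eq:Rr}
\Pi\,\cC^\infty(X)\subset\cD^r
\end{equation}
for some $r\in(0,\frac12)$ independent of $P$. If $\Pi$ is globally regular, then \eqref{eq:Rr} holds for every $r$.
\end{theorem}

\begin{proof}
Let $G=G_0$ be bounded on $H^{s}$ for $0\le s\le1$. Then $G\,\cC^\infty(X)\subset\cV$ is dense in $H^0_b(X)$. Choose $\widetilde P=\widetilde P^*$ with positive principal symbol and equal to $P$ microlocally near $\Sigma_+$. By Lemma \ref{lem:kohn}(i) and the closed graph theorem, $P-\widetilde P$ is $L^2$ bounded on $H^0_b(X)$. G\aa rding's inequality for $\widetilde P$ gives \eqref{eq:coercive}. The properties of $T_P$ follow, and $\cD^{1/2}=\cV$.

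By interpolation, $G$ maps $H^r$ to $\cD^r$ for $0\le r\le\frac12$. From $\Pi G=G$ and $G\Pi=\Pi$ we get the Kerzman--Stein identity \cite{KS}
\[
\Pi S=G,\qquad S=1+G-G^*.
\]
The operator $S$ is invertible on $L^2$, because $G-G^*$ is skew-adjoint. Since $G^*=e^{-2\nu\gamma}Ge^{2\nu\gamma}$, both $G$ and $G^*$ are bounded on $H^{1/2}$, and hence on $H^{-1/2}$. So $z\mapsto\Lambda^zS\Lambda^{-z}$ is a holomorphic family of bounded operators on $L^2$ for $|\Re z|<\frac12$. It is invertible near $z=0$. For small $r>0$ it follows that $\Pi=GS^{-1}$ maps $H^r$ to $\cD^r$.

If $\Pi$ is globally regular, then $T_P$ preserves the space of smooth CR functions, which gives the last assertion.
\end{proof}

\section{The asymptotic expansion of $f(T_P)$}
\subsection{A normal form for the wave group}

\begin{theorem}\label{thm:normal}
Let $X$ and $P$ be as in Theorem \ref{thm:known}. The kernel $U(s,x,y)$ is smooth where $\operatorname{dist}(x,y)>C|s|$. For every $p\in X$ there are $\Phi$ and $a$ as in \eqref{eq:data} such that, near $(0,p,p)$,
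\begin{equation}\label{eq:normal}
U(s,x,y)\equiv\int_0^{+\infty}e^{it(s+\Phi(x,y))}a(x,y,t)\,dt.
\end{equation}
\end{theorem}

\begin{proof}
We have $U(s)=e^{isQ}\Pi$. The first assertion holds because $e^{isQ}$ propagates singularities at finite speed and $\Pi$ is smooth off the diagonal. For small $s$, in coordinates near $p$, we have the standard parametrix \cite{GS}
\[
e^{isQ}(x,w)\equiv\int e^{i(S(s,x,\eta)-w\cdot\eta)}c(s,x,w,\eta)\,d\eta,
\]
with $c\in S^0_{\rm cl}$, $\partial_sS=\sigma_Q(x,\partial_xS)$ and $S(0,x,\eta)=x\cdot\eta$. Compose it with the integral for $\Pi$ and replace $\eta$ by $t\eta$. The phase becomes $t\Theta$, where
\[
\Theta=S(s,x,\eta)-w\cdot\eta+\varphi(w,y).
\]
At $(s,x,y)=(0,p,p)$ its only critical point in $(w,\eta)$ is $(p,\xi_p)$, and the Hessian there is the invertible matrix $\left(\begin{smallmatrix}\varphi''_{ww}&-1\\-1&0\end{smallmatrix}\right)$. Integration by parts localizes the integral near this point. The complex stationary phase formula \cite[Theorem 2.3]{MS} gives
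\[
U(s,x,y)\equiv\int_0^{+\infty}e^{it\psi(s,x,y)}b(s,x,y,t)\,dt,\qquad b\in S^n_{\rm cl},\quad\Im\psi\ge0,
\]
where $\psi$ is the critical value of an almost analytic extension of $\Theta$. For $s=0$ the critical point is $w=x$, $\eta=\partial_x\varphi(x,y)$, and it is real when $x=y$. Hence
\[
\psi(0,x,y)=\varphi(x,y),\qquad\partial_s\psi(0,x,x)=\sigma_Q(\xi_x)=\sigma(x)>0.
\]

By the Malgrange preparation theorem in the variable $s$ \cite[Theorem 7.5.5]{Ho},
\[
\psi(s,x,y)=g(s,x,y)\,(s+\Phi(x,y))
\]
near $(0,p,p)$, with $g\neq0$. Thus $\varphi=g(0,\cdot,\cdot)\Phi$ and $g(0,x,x)=\sigma(x)$, and we may assume $\Re g>0$. At $s=-\Re\Phi$ we have $\Im\psi=\Re g\cdot\Im\Phi$, so $\Im\Phi\ge0$. This proves the first two lines of \eqref{eq:data}.

The phases $t\psi$ and $t(s+\Phi)$ are equivalent \cite[Theorem 4.2]{MS}. Concretely, the integrals with phase $t\psi$ and symbol in $S^n_{\rm cl}$ are, modulo $\cC^\infty$, the distributions $F_1(\psi+i0)^{-n-1}+F_2\log(\psi+i0)$ with smooth $F_1,F_2$. The identity $\log(\psi+i0)=\log g+\log(s+\Phi+i0)$ and its $s$-derivatives show that this class is unchanged if $\psi$ is replaced by $s+\Phi$. We may therefore assume $\psi=s+\Phi$.

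It remains to remove $s$ from the symbol. Let $b_0$ be its leading coefficient, let $\widetilde b_0$ be an almost analytic extension in $s$, and put $a_0(x,y)=\widetilde b_0(-\Phi(x,y),x,y)$. Then $b_0-a_0$ is a smooth multiple of $s+\Phi$, on a neighborhood independent of $b_0$. An integration by parts in $t$ lowers the order of its contribution by one. Iterating and summing asymptotically, we obtain \eqref{eq:normal}. Setting $s=0$ and using Theorem \ref{thm:known}(i) gives the rest of \eqref{eq:data}.
\end{proof}

\subsection{Localization of the wave group}
Let $X$, $P$ and $p$ be as in Theorem \ref{thm:main} or as in Theorem \ref{thm:peak}. A \emph{model} at $p$ is the boundary $X'$ of a strongly convex domain $\Omega'\subset\C^{n+1}$, together with a CR identification of a neighborhood of $p$ with an open subset of $X'$. Objects on $X'$ carry a prime.

Given a model, we choose $dV'$ and $\xi'$ equal to $dV$ and $\xi$ near $p$. We put $P'=\zeta P\zeta+(1-\zeta)\Lambda'(1-\zeta)$, where $\zeta$ is a real cut-off with small support, equal to $1$ on a neighborhood $D_2$ of $p$. Then $P'$ satisfies \eqref{eq:P} on $X'$, and $P'=P$ on $D_2\times D_2$. Let $\theta\in\cC_c^\infty(D_2)$ equal $1$ on a neighborhood $D_1$ of $p$. We choose $D\ni p$ and $I=(-s_0,s_0)$ so small that $U'(s,x,y)$ is smooth for $s\in I$, $y\in D$ and $x$ outside a small compact neighborhood of $p$ in $D_1$.

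For a Hilbert space $Y$, we call a family of operators $\cC_c^\infty(D)\to Y$ depending on $s\in I$ \emph{$Y$-smoothing} if it is given by a kernel in $\cC^\infty(I\times D,Y)$.

\begin{lemma}\label{lem:transplant}
There is a model at $p$ with the following property. For every $m\in\N$ there is a continuous linear map $E$ from the smooth CR functions on $X'$ to $H^m(X)\cap H^0_b(X)$ such that $(E-\theta)U'(s)$ is $H^m$-smoothing.
\end{lemma}

\begin{proof}
\emph{The pseudoconvex case.} A suitable linear projection of $F$ embeds a neighborhood of $p$ as a strictly pseudoconvex hypersurface in $\C^{n+1}$. After a holomorphic change of coordinates it is strongly convex, and a small piece of it extends to a model. Put $E=G_0\theta$. By \eqref{eq:solve}, $(E-\theta)U'(s)$ is the composition of an $H^m$ bounded operator with $\db\,\theta U'(s)=(\db\theta)U'(s)$, and the latter has a smooth kernel.

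\emph{The case of a peak point.} Since $h$ is CR and $d\Re h(p)=0$, we have $dh(p)=i\beta\xi_p$ with $\beta\in\R$. For a section $L$ of $T^{1,0}X$ with $L_p\ne0$,
\[
0<2L\ol L\Re h(p)=[L,\ol L]\ol h(p)=-2\beta\mathcal L_p(L,L).
\]
So $\beta\neq0$ and $\mathcal L_p$ is definite. Choose components $z_1,\ldots,z_n$ of $F-F(p)$ whose differentials are independent on $T^{1,0}_pX$. Then $\mathcal F=(h,z_1,\ldots,z_n):X\to\C^{n+1}$ is an embedding near $p$, and $\Re h\ge c'|\mathcal F|^2$ on $X$. Hence $\mathcal F(X)$ lies in a closed ball and meets its boundary only at $0$. Let $\omega_0$ be the outer unit normal of the ball at $0$.

Consider the support function $H_0(\omega)=\max_X\Re(\mathcal F\cdot\ol\omega)$. For $\omega$ near $\omega_0$ the maximum is unique and non-degenerate, so $H_0$ is smooth there, with positive Hessian on $\omega^\perp$. Translate the ball slightly in the direction $-\omega_0$, and let $H_1$ be the support function of the translate. Then $H_1(\omega_0)<H_0(\omega_0)$, while $H_1>H_0$ outside a small conic neighborhood of $\omega_0$. Let $\varrho$ be a smooth even probability density on $\R$ with sufficiently small support. The function
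\[
\int\max\big(H_0(\omega),H_1(\omega)+u|\omega|\big)\varrho(u)\,du
\]
is homogeneous, smooth for $\omega\neq0$, and has positive Hessian on $\omega^\perp$. It is at least $H_0$, with equality near $\omega_0$. It is therefore the support function of a strongly convex body $\ol{\Omega'}\supset\mathcal F(X)$ whose boundary coincides with $\mathcal F(X)$ near $0$. This is our model.

Put $Eu=\widetilde u\circ\mathcal F$, where $\widetilde u$ is the holomorphic extension of $u$ to $\Omega'$. Then $E-\theta=(1-\theta)E$. The compact set $\mathcal F(\supp(1-\theta))$ does not contain $0$, so it avoids the singularities of $U'(s,\cdot,y)$ when $D$ and $I$ are small. As $\widetilde u$ is the harmonic extension of $u$, the lemma follows from local boundary regularity for the Dirichlet problem.
\end{proof}

\begin{theorem}\label{thm:wave}
Assume \eqref{eq:Rr} for some $r\in[0,1)\cup\N$. Let $\Phi$ and $a$ be given by Theorem \ref{thm:normal} on the model. Then, for small $D$ and $I$ independent of $r$,
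\[
K(s):=U(s)-\int_0^{+\infty}e^{it(s+\Phi)}a\,dt\ \in\ \cC^r\big(I,\cC^\infty(D\times D)\big),
\]
where $\cC^r$ denotes the H\"older class if $0<r<1$. If $X$ is pseudoconvex, then $U$ itself has this regularity near $(0,p',p)$ for distinct $p',p\in X_+$.
\end{theorem}

\begin{proof}
By the closed graph theorem, $\Pi:H^{m-1}\to\cD^r$ is bounded for some $m\in\N$. Take the corresponding $E$ and put $V(s)=EU'(s)$. With $B'$ from Theorem \ref{thm:known}(ii), consider the operators
\[
C_1=P\theta-\theta P',\qquad C_2=[\theta,\db^*]B'
\]
from $X'$ to $X$. The kernels of $C_1$, $C_2$ and $C_2P'$ are smooth on $X\times D_1$. Hence $C_1U'(s)$ and $C_2P'U'(s)$ have smooth kernels on $I\times X\times D$. Since $\Pi$ annihilates $\db^*\alpha$ for every smooth form $\alpha$ supported in $D_2$,
\[
\Pi\theta(1-\Pi')=\Pi C_2.
\]
Using $-i\partial_sU'=\Pi'P'U'$, we find on $\cC_c^\infty(D)$
\begin{align*}
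\rho(s)&:=(-i\partial_s-T_P)V(s)=-\Pi(C_1+C_2P')U'(s)+\Pi(-i\partial_s-P)(E-\theta)U'(s),\\
\rho_0&:=\Pi-V(0)=\Pi C_2-\Pi(E-\theta)U'(0).
\end{align*}
Both are $\cD^r$-smoothing. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
U(s)-V(s)=e^{isT_P}\Big(\rho_0-i\int_0^se^{-is'T_P}\rho(s')\,ds'\Big).
\end{equation}
Every $y$-derivative of the kernel of \eqref{eq:duhamel} is continuous in $(s,y)$ with values in $\cD^r$. It is also of class $\cC^r$ in $s$ with values in $L^2(X)$, locally uniformly in $y$. For $0<r<1$ this follows from $\|(e^{isT_P}-1)u\|\le2|s|^r\|u\|_{\cD^r}$. For $r\in\N$ it follows by iterating $\partial_s(U-V)=iT_P(U-V)-i\rho$. By Lemma \ref{lem:transplant}, the $y$-derivatives of $U-\theta U'$ have the same $\cC^r$ regularity.

On $D\times D$ the kernel $K_1=U-U'$ satisfies $K_1(s,x,y)=\ol{K_1(-s,y,x)}$. So all its pure $x$-derivatives, as well as all its pure $y$-derivatives, lie in $\cC^r(I,L^2_{\rm loc}(D\times D))$. Elliptic regularity for $\Delta_x^j+\Delta_y^j$, $j\in\N$, gives $K_1\in\cC^r(I,\cC^\infty(D\times D))$. Theorem \ref{thm:normal} now yields the first assertion.

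For the second, choose the cut-offs $\theta$ at $p$ and at $p'$ with disjoint supports. The argument above then controls the $y$-derivatives of $U$ near $(0,p',p)$ and near $(0,p,p')$, and we conclude by symmetry in the same way.
\end{proof}

\subsection{From the wave group to the functional calculus}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $r$ from Theorem \ref{thm:TP} and $0<\delta<r$. Take $K$ from Theorem \ref{thm:wave} and put $R=K(0)$. Then \eqref{eq:data} holds. We shrink $D$ so that all estimates are uniform, and write $|\cdot|_\ell$ for the norm of $\cC^\ell(D\times D)$. For a Schwartz function $f$ put
\[
\cE(f)=f(T_P)-\int_0^{+\infty}e^{it\Phi}af\,dt.
\]
By Fourier inversion,
\begin{equation}\label{eq:band}
\cE(f)=\frac1{2\pi}\int\widehat f(s)K(s)\,ds\qquad\text{if }\widehat f\in\cC_c^\infty(I).
\end{equation}

Choose $f_0\ge0$ with $f_0\ge1$ on $[0,1]$ and $\widehat f_0\in\cC_c^\infty(I)$. By \eqref{eq:band}, the kernel of $f_0(T_P-\lambda)$ is smooth on $D\times D$, and its $\cC^\ell$ norm is $O(\jp\lambda^{n+\ell})$. For $v\in\cC_c^\infty(D)$,
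\[
\sum_{\lambda\le\lambda_j\le\lambda+1}|(v|u_j)|^2\le(f_0(T_P-\lambda)v|v).
\]
Letting $v$ tend to derivatives of Dirac measures, we see that the $u_j$ are smooth on $D$ and that $\sum_{\lambda\le\lambda_j\le\lambda+1}|\partial^\alpha u_j(x)|^2\le C_\alpha\jp\lambda^{n+2|\alpha|}$. By the Cauchy--Schwarz inequality, every Schwartz function $f$ satisfies
\begin{equation}\label{eq:window}
|\cE(f)|_\ell\le C\sum_{m\in\mathbb Z}\jp m^{n+\ell}\sup_{[m,m+1]}|f|.
\end{equation}

Now choose $\varrho$ with $\widehat\varrho\in\cC_c^\infty(I)$ and $\widehat\varrho=1$ near $0$, and define $\varrho_M$ by $\widehat\varrho_M(s)=(1-\widehat\varrho(s))/(is)^M$. The difference between the Dirac measure and $\varrho$ has vanishing moments, and $\varrho_M$ is its $M$-th primitive. So $\varrho_M$ is bounded and rapidly decreasing. Since $f-f*\varrho=f^{(M)}*\varrho_M$, \eqref{eq:window} gives
\begin{equation}\label{eq:high}
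|\cE(f-f*\varrho)|_\ell+|(f-f*\varrho)(0)|\le C\int\jp t^{n+\ell}|f^{(M)}(t)|\,dt.
\end{equation}
On the other hand, \eqref{eq:band} gives
\begin{equation}\label{eq:low}
\cE(f*\varrho)=(f*\varrho)(0)R+\frac1{2\pi}\int f'(t)\widehat J(t)\,dt,\qquad
J(s)=\widehat\varrho(s)\frac{K(s)-K(0)}{is}.
\end{equation}
Let $0<|b|<\frac12$. We have $|J(s)|_\ell\le C|s|^{r-1}$, and $|J(s+b)-J(s)|_\ell\le C|b|^r/|s|$ for $|s|\ge2|b|$. As $J$ has compact support,
\[
\int|J(s+b)-J(s)|_\ell\,ds\le C|b|^r\log(1/|b|).
\]
Taking $b=\pi/t$ we obtain $|\widehat J(t)|_\ell\le C\jp t^{-\delta}$. If $\Pi$ is globally regular, then $K$ and $J$ are smooth, and this bound holds for every $\delta$. Now \eqref{eq:main} follows from \eqref{eq:high} and \eqref{eq:low}.

Near a pair of distinct points of $X_+$ the same argument applies with $a=0$ and $K=U$. By compactness this proves the statement on $\tau_1$ and $\tau_2$.
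\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (i) and (ii), insert the given functions in \eqref{eq:main} and take $M$ large. For (iii) take $M=1$. Let $f$ increase from $0$ to $1$ on a fixed interval to the left of $0$ and of the spectrum, and let it decrease to $0$ on $[k,k+\eps]$. The right side of \eqref{eq:main} is $O(k^{n+\ell})$ uniformly in $\eps\le1$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peak}]
The definiteness of $\mathcal L_p$ was shown in the proof of Lemma \ref{lem:transplant}. Condition \eqref{eq:Rr} is trivial for $r=0$, so $K$ is continuous. This suffices for \eqref{eq:band}--\eqref{eq:high}. Hence
\[
\cE(\chi_k)=\frac1{2\pi}\int\widehat\chi(s)\,(\widehat\varrho K)(s/k)\,ds+O(k^{-\infty})\longrightarrow\chi(0)K(0)
\]
by dominated convergence.
\end{proof}

\section{Applications and examples}
\subsection{The Weyl law}
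We have to show that the degenerate set carries no mass. For this we adapt the scaling proof of the local holomorphic Morse inequalities, due to Berman \cite{Be}.

Cover $X$ by finitely many charts $(z,\vartheta)\in\C^n\times\R$ in which the $z_j$ are components of $F$. In such a chart $T^{0,1}X$ is spanned by commuting vector fields $\partial_{\ol z_j}-b_j\partial_\vartheta$. Fix $\varrho\in\cC^\infty_c(\R^{2n+1})$ with integral $1$. In each chart convolve $u$ with $k^{2n+1}\varrho(k\,\cdot)$, and let $J_ku$ be the sum of the results multiplied by a partition of unity. For large $k$,
\begin{equation}\label{eq:moll}
\|u-J_ku\|^2\le Ck^{-1}\|u\|_{1/2}^2.
\end{equation}
Put $B_k(x)=\sup\{|J_ku(x)|^2:u\in H^0_b(X),\ \|u\|\le1\}$.

\begin{lemma}\label{lem:morse}
We have $B_k\le Ck^{n+1}$ on $X$. If $\mathcal L_x$ is degenerate, then $k^{-n-1}B_k(x)\to0$.
\end{lemma}

\begin{proof}
We work in one chart. After a translation, and after adding to $\vartheta$ a real linear function of $z$, we may assume that $x=0$ and $b_j(0)=0$. These changes keep $\varrho$ in a bounded subset of $\cC_c^\infty$. Given CR functions $w_k$ with $\|w_k\|\le1$, put
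\[
v_k(z,\vartheta)=k^{-(n+1)/2}w_k(z/\sqrt k,\vartheta/k).
\]
These functions have bounded $L^2$ norms on domains exhausting $\C^n\times\R$. They satisfy $\partial_{\ol z_j}v_k=b_{j,k}\partial_\vartheta v_k$, where $b_{j,k}=\sqrt k\,b_j(z/\sqrt k,\vartheta/k)$. The $b_{j,k}$ are locally bounded in $\cC^\infty$, uniformly in $x$ and $k$, and they converge to $\R$-linear functions $b_j^0(z)$.

For a test function $g$ put $V_k[g](z)=\int v_kg\,d\vartheta$. Then
\[
\partial_{\ol z_j}V_k[g]=V_k[\partial_{\ol z_j}g-\partial_\vartheta(b_{j,k}g)].
\]
So all $\ol z$-derivatives of $V_k[g]$ are bounded in $L^2(\C^n)$, and hence $V_k[g]$ is bounded in every $H^m(\C^n)$. The convolution of $w_k$ at $0$ equals
\[
k^{(n+1)/2}\int V_k[g_{z'}](z'/\sqrt k)\,dz',\qquad g_{z'}(z,\vartheta)=\beta(z)\varrho(-z',-\vartheta),
\]
where $\beta$ is a cut-off equal to $1$ near $0$. This proves the first assertion. By Rellich's theorem and dominated convergence, the second follows if every weak limit $v\in L^2(\C^n\times\R)$ of a subsequence of $(v_k)$ vanishes.

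Such a limit satisfies $\partial_{\ol z_j}v=b^0_j\partial_\vartheta v$. Since the vector fields commute, $b_j^0=\partial_{\ol z_j}q$ for a quadratic polynomial $q(z,\ol z)$. The complex Hessian of $\Im q$ is a non-zero multiple of $\mathcal L_x$. For almost every $\tau$, the Fourier transform of $v$ in $\vartheta$ has the form $\widehat v(z,\tau)=e^{i\tau q(z)}g_\tau(z)$ with $g_\tau$ entire. On complex lines parallel to a null vector of $\mathcal L_x$ the function $\Im q$ is harmonic, so $|\widehat v(\cdot,\tau)|^2$ is subharmonic there. It is integrable on almost all of these lines, and therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Put $e_k=\sum_{\lambda_j\le k}|u_j|^2$ and $N(k)=\int_Xe_k\,dV$. By \eqref{eq:coercive}, $\|u_j\|_{1/2}^2\le Ck$ if $\lambda_j\le k$ and $k\ge1$. For $L\ge1$ and measurable $Y\subset X$, \eqref{eq:moll} and Bessel's inequality give
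\[
\int_Ye_k\,dV\le2\int_YB_{Lk}\,dV+\frac{C_0}LN(k).
\]
Taking $Y=X$ and a fixed $L\ge2C_0$ shows that $N(k)=O(k^{n+1})$. For compact $Z\subset X_+$, Lemma \ref{lem:morse} and dominated convergence now give
\[
\limsup_{k\to+\infty}k^{-n-1}\int_{X\setminus Z}e_k\,dV\le CL^{n+1}\operatorname{vol}(X_+\setminus Z)+\frac CL.
\]
The right side can be made arbitrarily small by choosing first $L$ and then $Z$. On $Z$, Corollary \ref{cor:main}(iii) shows that $k^{-n-1}e_k(x)\to a_0(x,x)/(n+1)$ uniformly. Since $dV_\xi=0$ outside $X_+$, this proves the $L^1$ convergence. The Weyl law follows by integration, and the trace formula by approximating $\chi$ with step functions.
\end{proof}

\subsection{Negligible remainders and global regularity}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Corollary \ref{cor:main}(i) shows that (a) implies (b). Assume (b), and fix $g\in\cC^\infty(X)$ and $m\in\N$. We show that $\Pi g\in H^m$.

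Choose $\nu$ as in Lemma \ref{lem:kohn}(ii) for $\mu=\frac12$, and put $P=e^{-\nu\gamma}\Lambda e^{-\nu\gamma}$. Then $G_{1/2}$ is the orthogonal projection onto $\cV$ for the inner product $(P\cdot|\cdot)$. Let $S$ be a self-adjoint smoothing operator and let $u\in\Dom T_{P+S}$. We have $(Pu|w)=(T_{P+S}u-Su|w)$ for all $w\in\cV$, which means that
\[
u=G_{1/2}P^{-1}(T_{P+S}u-Su).
\]
So $T_{P+S}u\in H^{j-1}$ implies $u\in H^j$, for $1\le j\le m$. By induction,
\begin{equation}\label{eq:dom}
\Dom T_{P+S}^m\subset H^m.
\end{equation}

Fix $\chi\in\cC_c^\infty(\R_+)$ with $\chi\ge0$ and $\chi=1$ on $[1,2]$. If \eqref{eq:HHMS} holds for $P+S$ on $D\times D$ and $v\in\cC_c^\infty(D)$, integration by parts in $x$ gives $(\chi_k(T_{P+S})v|v)=O(k^{-\infty})$. Summing over dyadic $k$ we obtain
\begin{equation}\label{eq:allpowers}
\Pi v\in\Dom T_{P+S}^{m+1}.
\end{equation}
We will use (b) for a family of operators, and we first make the neighborhood uniform. Let $D_1\supset D_2\supset\cdots$ be a basis of neighborhoods of $p$. Choose $v_i\in\cC_c^\infty(D_i)$ with $\int v_i\,dV=1$, and put
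\[
Su=(u|1)g+(u|g)1.
\]
By (b), for $i$ large, \eqref{eq:allpowers} holds with $v=v_i$ both for this $S$ and for $S=0$. By \eqref{eq:dom}, $T_{P+S}\Pi v$ and $T_P\Pi v$ lie in $H^m$. Constants are CR functions, so $(\Pi v|1)=1$, and the difference of these two functions is
\[
\Pi S\Pi v=\Pi g+(\Pi v|g)1.
\]
Hence $\Pi g\in H^m$, which proves (a).

For the example we use the Forelli--Rudin construction, cf.~\cite{Li}. By Christ \cite{Ch}, there is a smooth bounded pseudoconvex domain $W\subset\C^2$ whose Bergman projection $B_W$ does not preserve $\cC^\infty(\ol W)$. By Diederich--Forn\ae ss \cite{DF}, $W$ has a smooth defining function $\rho$ such that $-(-\rho)^\eta$ is plurisubharmonic on $W$ for some $\eta>0$. Then $-\log(-\rho)$ is plurisubharmonic too. Consequently
\[
X=\{(z,\zeta)\in\ol W\times\C:|\zeta|^2+\rho(z)=0\}
\]
bounds a smooth pseudoconvex domain in $\C^3$. Let $dV$ be the quotient of the Euclidean volume form by $d(|\zeta|^2+\rho)$. It is a smooth volume form on $X$, equal to $\frac12\,d\mathrm{vol}(z)\,d\arg\zeta$ where $\zeta\ne0$.

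The elements of $H^0_b(X)$ that are invariant under rotation of $\zeta$ are exactly the pull-backs of $L^2$ holomorphic functions on $W$. Indeed, this is clear off $\{\zeta=0\}$, and a submanifold of codimension two is removable for $L^2$ solutions of a first order system. As $\Pi$ commutes with rotations, $\Pi(g\circ z)=(B_Wg)\circ z$ for $g\in\cC^\infty(\ol W)$. Near $\{\zeta=0\}$ we can use coordinates $(x',\zeta)$ on $X$, with $x'\in\partial W$. A smooth invariant function is then a smooth function of $x'$ and $|\zeta|^2=-\rho$, so it comes from $\cC^\infty(\ol W)$. Global regularity of $\Pi$ would thus imply that of $B_W$. Hence (a) fails, and so does (b) at every point of $X_+$.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:sphere}
Let $X=S^{2n+1}$ with its standard volume form, and let $iP$ generate the Hopf action. The spectrum of $T_P$ is $\N_0$, and $\sum_{\lambda_j=m}|u_j|^2=\binom{m+n}n/\operatorname{vol}(X)$. The left side of Corollary \ref{cor:main}(iii) thus has jumps of order $k^n$ on the diagonal, while the integral is continuous in $k$. So the remainder $O(k^n)$ cannot be replaced by $o(k^n)$.

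For fixed $w$, take $\chi\ge0$, $\chi\not\equiv0$, supported in $|t|<1/(2w)$. The left side of (ii) vanishes for $k\in\N+\frac12$, whereas the integral is of order $k^n$ on the diagonal. So the condition $w\to+\infty$ is necessary.
\end{example}

\begin{example}\label{ex:hull}
Let $X$ bound a smooth complete Reinhardt domain which has a strictly pseudoconvex boundary point $p$ in the interior of its logarithmically convex hull. Such a domain is obtained by placing a small convex bump in a concave part of the logarithmic image. All $L^2$ CR functions on $X$ extend holomorphically to the hull, so evaluation at $p$ is a bounded functional on $H^0_b(X)$. Hence $\sum_j|u_j(p)|^2<\infty$ and $\chi_k(T_P)(p,p)\to0$ for all $\chi\in\cC_c^\infty(\R_+)$, although $dV_\xi(p)\ne0$. Thus the conclusion of Theorem \ref{thm:peak} fails at $p$.
\end{example}

\end{document}
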